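\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\Sig}{\mathbf{\Sigma}}
\newcommand{\Lam}{\mathbf{\Lambda}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Rin}{\mathcal{R}_{in}}
\newcommand{\Ral}{\mathcal{R}_{part,out}^{\alpha}}
\newcommand{\Cm}{\mathcal{C}_{MCC}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\title{On the Weighted Sum Capacity of MIMO\\ Cognitive Radios: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the Gaussian MIMO cognitive channel, a cognitive transmitter knows the
message of a licensed user with whom it shares a band. Sridharan and
Vishwanath gave a condition under which dirty paper coding maximizes
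$\mu R_p+R_c$ on this channel for $\mu\ge1$, together with a minimax formula
for the maximum. This paper gives a short proof of both statements, and the
proof does not need the condition. The converse reads a dirty paper covariance
directly off the estimation error matrix of an arbitrary code. It uses no
broadcast channel converse, entropy power inequality, KKT conditions or
minimax theorem. The minimax formula was originally stated for all $\mu>0$. An
example shows that it is false for every $\mu<1$.
\end{abstract}

\section{Introduction}
A cognitive radio that knows the message of a licensed user can put this
knowledge to two uses. It can spend power on relaying that message, and it can
precode its own message against the resulting interference. The model is due
to Devroye, Mitran and Tarokh \cite{DMT}. For single antennas and weak
interference, the combination of the two techniques achieves the capacity
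region \cite{WVA,JV}.

For multiple antennas, Sridharan and Vishwanath \cite[Thm.~3.4]{SV} showed
that the same scheme maximizes $\mu R_p+R_c$ for $\mu\ge1$, provided that an
auxiliary broadcast channel satisfies a certain condition. Here $R_p$ and
$R_c$ are the licensed and cognitive rates. Their argument passes through five
channel transformations, the capacity theorem for the MIMO broadcast channel
\cite{WSS}, a minimization over noise correlations, and Ky Fan's minimax
theorem. Rini and Goldsmith \cite{RG} later found the whole capacity region to
within an additive gap.

The shortest route to the theorem that we know from existing results is to
combine an outer bound of the type in \cite{WVA} with the extremal inequality
of Liu and Viswanath \cite{LV}. That route would also remove the condition,
but it leaves the difficulty inside the extremal inequality. The inequality
has been proved by KKT conditions and channel enhancement \cite{LV}, by
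splitting the noise and analyzing equality in data processing \cite{PSQ}, by
showing that a maximizing distribution exists and applying a doubling argument
to it \cite{GN}, and by differentiating along a path to a Gaussian KKT point
\cite{XC}. Our proof differs from these approaches in three ways.
\begin{enumerate}
\item The converse solves no optimization problem. One matrix diagonalization
turns a given code into a dirty paper scheme that is as good for all $\mu\ge1$
at once.
\item It works on the whole block and with arbitrary channel matrices. There
is no single-letter outer bound and no approximation by invertible channels.
Beyond textbook facts it needs only Stam's inequality, which we prove in a
paragraph.
\item The minimax formula is a consequence of the capacity result. It follows
from time sharing and one supporting plane.
\end{enumerate}

The converse joins two earlier ideas. Ekrem and Ulukus \cite{EU} treated the
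\emph{degraded} MIMO broadcast channel by building a covariance from the
Fisher information at the weaker receiver and applying the matrix form of
Stam's inequality \cite{Stam,DCT}. They remark that their method does not seem
to extend to channels that are not degraded. Bustin, Liu, Poor and Shamai
\cite{BLPS} used generalized eigenvectors to make the enhanced channel and the
optimal covariance of the MIMO wiretap channel explicit. Our observation is
that such an eigenvector construction, applied to the error matrix of the
code, removes the need for degradedness.

\subsection{Main Contributions}
1. We give an elementary converse that matches the dirty paper region for
every $\mu\ge1$ and every channel. In particular, it gives the sum capacity.

2. We deduce the minimax formula of \cite{SV} for $\mu\ge1$.

3. We show that the formula fails for each $0<\mu<1$, so the range $\mu\ge1$
cannot be enlarged.

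\subsection{Organization}
Section~\ref{sec:model} fixes the model and Section~\ref{sec:main} states the
results. Section~\ref{sec:ach} recalls the coding scheme,
Section~\ref{sec:out} proves the converse, and Section~\ref{sec:opt} derives
the main theorem. The example is in Section~\ref{sec:ex}, and
Section~\ref{sec:con} concludes.

\section{System Model and Notation}\label{sec:model}
We write $|\m A|$, $\Tr\m A$ and $\m A^\dagger$ for the determinant, trace and
conjugate transpose, and $\preceq$ for the positive semidefinite order. An
empty matrix has determinant one. Logarithms are natural. The matrix
$\Cov(\m X|V)$ is the covariance of $\m X-\E[\m X|V]$, so it is not random. We
abbreviate
\[
g_{\m A}(\Sig)=\log|\m I+\m A\Sig\m A^\dagger| .
\]

At time $i$, the MIMO cognitive channel (MCC) has outputs
\begin{align*}
\m Y_p(i)&=\m H_{p,p}\m X_p(i)+\m H_{c,p}\m X_c(i)+\m Z_p(i),\\
\m Y_c(i)&=\m H_{p,c}\m X_p(i)+\m H_{c,c}\m X_c(i)+\m Z_c(i).
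\end{align*}
The four complex matrices are fixed and may have any ranks. Put
$\m G=[\m H_{p,p}\ \ \m H_{c,p}]$. Each noise is \emph{standard}, meaning
circularly symmetric Gaussian with identity covariance, independent over time
and independent of the messages.

The messages $m_p$ and $m_c$ are independent and uniform, with rates $R_p$ and
$R_c$. The codeword $\m X_p^n$ is a function of $m_p$, and $\m X_c^n$ is a
function of $(m_p,m_c)$. Their powers, averaged over the block and the
messages, are at most $P_p>0$ and $P_c>0$. The licensed receiver decodes $m_p$
from $\m Y_p^n$, and the cognitive receiver decodes $m_c$ from $\m Y_c^n$. The
capacity region $\Cm$ is the closure of the set of rate pairs achievable with
vanishing average error probability.

\section{Main Results}\label{sec:main}
A dirty paper scheme is specified by two covariance matrices. The matrix
$\m Q\succeq\m 0$ belongs to the signal that the two transmitters send jointly
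for $m_p$, and has diagonal blocks $\m Q_{11}$ and $\m Q_{22}$. The matrix
$\Sig\succeq\m 0$ belongs to the signal that the cognitive transmitter sends
for $m_c$. The pair $(\m Q,\Sig)$ has rates
\begin{equation}\label{eq:rates}
\begin{split}
r_p&=g_{\m G}\big(\m Q+\diag(\m 0,\Sig)\big)-g_{\m H_{c,p}}(\Sig),\\
r_c&=g_{\m H_{c,c}}(\Sig),
\end{split}
\end{equation}
and powers $p=\Tr\m Q_{11}$ and $q=\Tr(\m Q_{22}+\Sig)$. We call it
\emph{admissible} if $p\le P_p$ and $q\le P_c$.

Let $\Rin$ be the closed convex hull of the rectangles $[0,r_p]\times[0,r_c]$
over admissible pairs. For $\alpha>0$, define $\Ral$ in the same way under the
single constraint
\begin{equation}\label{eq:sum}
p+\alpha q\le P_p+\alpha P_c .
\end{equation}
These are the regions of the same names in \cite{SV}. There the second one is
first written with the cognitive input scaled by $\sqrt\alpha$, and is then
brought to the present form.

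\begin{thm}\label{thm:ach}
$\Rin\subseteq\Cm$.
\end{thm}

This is the inner bound of \cite{SV}. Its standard proof is recalled in
Section~\ref{sec:ach}. Our outer bound, proved in Section~\ref{sec:out}, is
the following.

\begin{thm}\label{thm:out}
For every $(R_p,R_c)\in\Cm$ there is an admissible pair with
\[
R_p\le r_p,\qquad R_p+R_c\le r_p+r_c .
\]
\end{thm}

For a region $\mathcal R$, let $\sigma_\mu(\mathcal R)$ be the maximum of
$\mu R_p+R_c$ over $\mathcal R$. The main theorem is proved in
Section~\ref{sec:opt}.

\begin{thm}\label{thm:main}
Let $\mu\ge1$.
\begin{enumerate}
\item We have $\sigma_\mu(\Rin)=\sigma_\mu(\Cm)$. Hence every maximizer of
$\mu R_p+R_c$ over $\Rin$ lies on the boundary of $\Cm$.
\item We have
\begin{equation}\label{eq:minimax}
\sigma_\mu(\Rin)=\inf_{\alpha>0}\sigma_\mu(\Ral).
\end{equation}
If $\m H_{p,p}$ and $\m H_{c,c}$ are nonzero, the infimum is attained at some
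$\alpha^*\in(0,\infty)$.
\end{enumerate}
\end{thm}

In \cite[Thm.~3.4]{SV}, the conclusion of part 1 is conditional. It is assumed
there that, at $\alpha=\alpha^*$, the value $\sigma_\mu(\Ral)$ equals the
weighted sum capacity of the broadcast channel with matrices
$[\m H_{p,p}\ \ \m H_{c,p}/\sqrt\alpha]$ and
$[\m 0\ \ \m H_{c,c}/\sqrt\alpha]$ and power $P_p+\alpha P_c$. Part 1 has no
such hypothesis, so it implies that statement for any choice of $\alpha^*$.

Formula \eqref{eq:minimax} is stated in \cite{SV} for all $\mu>0$, although
the proof there takes $\mu\ge1$. The remaining cases are false, as we show in
Section~\ref{sec:ex}.

\begin{thm}\label{thm:false}
For every $0<\mu<1$ there is a channel for which the left side of
\eqref{eq:minimax} is strictly smaller than the right side.
\end{thm}

\section{Achievable Region}\label{sec:ach}
We use Gel'fand--Pinsker coding in the following form
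\cite[Secs.~8.3, 9.5, 9.6]{EK}. Let $(\m U,\m V)$ be jointly Gaussian, and let
the inputs be linear functions of $(\m U,\m V)$ that meet the power
constraints. Encode $m_p$ by a codeword $\m V^n(m_p)$, and encode $m_c$ by
binning $\m U^n$ against that codeword. This achieves all rates below
$I(\m V;\m Y_p)$ and $I(\m U;\m Y_c)-I(\m U;\m V)$, respectively.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:ach}]
Given an admissible pair, take independent centered Gaussian vectors
$\m V=(\m V_1,\m V_2)$ and $\m X$ with covariances $\m Q$ and $\Sig$. Send
$\m X_p=\m V_1$ and $\m X_c=\m V_2+\m X$. The licensed transmitter needs only
$m_p$, and $I(\m V;\m Y_p)=r_p$.

Put $\m Y=\m H_{c,c}\m X+\m Z_c$ and write $\E[\m X|\m Y]=\m F\m Y$. Following
Costa \cite{Costa}, take $\m U=\m X+\m F[\m H_{p,c}\ \ \m H_{c,c}]\m V$. Then
$\m U-\m F\m Y_c=\m X-\m F\m Y$ is independent of $(\m Y,\m V)$, and hence of
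$\m Y_c$. With entropies taken on the range of $\Sig$,
\begin{align*}
I(\m U;\m Y_c)-I(\m U;\m V)&=h(\m U|\m V)-h(\m U|\m Y_c)\\
&=h(\m X)-h(\m X|\m Y)=r_c .
\end{align*}
Time sharing and closure give the rest of $\Rin$.
\end{IEEEproof}

\section{Outer Bound on the Capacity Region}\label{sec:out}
We prove two lemmas and then apply them to a code. In both, $(W,\m X^n)$ is a
random pair taking finitely many values, and all noises are standard and
independent of it. For a matrix $\m A$, let $\m Y(i)=\m A\m X(i)+\m Z(i)$ and
\[
\cI(\m A)=\tfrac1n I(\m X^n;\m Y^n|W).
\]
The average covariances of the input before and after $\m Y^n$ is observed are
\begin{align*}
\m S&=\tfrac1n\textstyle\sum_i\Cov(\m X(i)|W),\\
\m M&=\tfrac1n\textstyle\sum_i\Cov(\m X(i)|\m Y^n,W).
\end{align*}

The first lemma is Stam's inequality \cite{Stam,DCT} in the conditional matrix
form used in \cite{EU}. We prove it by the familiar method of transport to a
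Gaussian, as in \cite{CE,Rioul}.

\begin{lem}\label{lem:stam}
The matrix $\m J=\m I-\m A\m M\m A^\dagger$ is positive definite, and
$\cI(\m A)\ge-\log|\m J|$.
\end{lem}

\begin{IEEEproof}
Let $\hat{\m Z}(i)=\E[\m Z(i)|\m Y^n,W]$. Since
$\m Z(i)=\m Y(i)-\m A\m X(i)$, the law of total covariance gives
$\m J=\frac1n\sum_i\E[\hat{\m Z}(i)\hat{\m Z}(i)^\dagger]$. After a unitary
change of the output coordinates, we may assume that $\m J$ is diagonal.

List the real coordinates of $\sqrt2\,\m Y^n$, $\sqrt2\,\m Z^n$ and
$\sqrt2\,\hat{\m Z}^n$ as $y_j$, $z_j$ and $\hat z_j$, and put
$V_j=(W,y_1,\dots,y_{j-1})$. Then $y_j=u_j+z_j$, where $u_j$ takes finitely
many values and $z_j\sim\mathcal N(0,1)$ is independent of $(u_j,V_j)$. Let
$\Phi$ be the distribution function of $z_j$, and $\Phi_j$ that of $y_j$ given
$V_j$. The map $T_j=\Phi^{-1}\circ\Phi_j$ is smooth, $T_j'>0$, and
$T_j(y_j)\sim\mathcal N(0,1)$ given $V_j$. Therefore\footnote{If $|u_j|\le c$,
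then $\Phi(y-c)\le\Phi_j(y)\le\Phi(y+c)$, so $|T_j(y)-y|\le c$. From
$T_j'=\Phi_j'/\Phi'(T_j)$ we then get $|\log T_j'(y)|=O(1+|y|)$. Thus all the
expectations exist, and the integration by parts has no boundary terms.}
\begin{align*}
h(z_j)-h(y_j|V_j)&=\E\log T_j'(y_j)\le\log\E\,T_j'(y_j)\\
&=\log\E[z_jT_j(y_j)]\\
&=\log\E[\hat z_jT_j(y_j)]\le\tfrac12\log\E\hat z_j^2 .
\end{align*}
The first line is a change of variables and Jensen's inequality. The second is
Gaussian integration by parts. The third uses that $T_j(y_j)$ is a function of
$(\m Y^n,W)$, and then the Cauchy--Schwarz inequality. In particular,
$\E\hat z_j^2>0$.

Sum over $j$. By the chain rule, the left sides add up to $-n\cI(\m A)$. The
$2n$ numbers $\E\hat z_j^2$ that belong to antenna $k$ have mean $\m J_{kk}$.
So $\m J_{kk}>0$, and by concavity the right sides add up to at most
$n\sum_k\log\m J_{kk}=n\log|\m J|$.
\end{IEEEproof}

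The second lemma replaces $\m X^n$ by a Gaussian input. The replacement causes
no more interference through $\m A$, and it keeps the advantage of any second
channel $\m B$ over $\m A$.

\begin{lem}\label{lem:key}
For any $\m A$ and $\m B$ there is a matrix $\Sig\succeq\m 0$ such that
\begin{enumerate}
\item[(a)] $g_{\m A}(\Sig)\le\cI(\m A)$,
\item[(b)] $g_{\m B}(\Sig)-g_{\m A}(\Sig)\ge\cI(\m B)-\cI(\m A)$,
\item[(c)] $\Sig\preceq\m S$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
Write $\m M=\m L\m L^\dagger$, where $\m L$ has independent columns.
Multiplying $\m L$ on the right by a unitary matrix, we can arrange that
\begin{equation}\label{eq:diag}
\m L^\dagger(\m B^\dagger\m B-\m A^\dagger\m A)\m L=\diag(\Lam,-\Lam')
\end{equation}
with $\Lam\succ\m 0$ and $\Lam'\succeq\m 0$. Either block may be empty. Let
$\m L_1$ consist of the columns of $\m L$ that belong to $\Lam$, and define
\begin{equation}\label{eq:sigma}
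\m D=\m I-\m L_1^\dagger\m A^\dagger\m A\m L_1,\qquad
\Sig=\m L_1\m D^{-1}\m L_1^\dagger .
\end{equation}
Apart from eigenvalues equal to one, $\m D$ has the same spectrum as
$\m I-\m A\m L_1\m L_1^\dagger\m A^\dagger\succeq\m J$. Hence $\m D\succ\m 0$
and $|\m D|\ge|\m J|$. For any $\m H$, Sylvester's determinant identity gives
$|\m I+\m H\Sig\m H^\dagger|
=|\m D+\m L_1^\dagger\m H^\dagger\m H\m L_1|/|\m D|$. Thus
\begin{equation}\label{eq:values}
\begin{split}
g_{\m A}(\Sig)&=-\log|\m D|,\\
g_{\m B}(\Sig)&=-\log|\m D|+\log|\m I+\Lam| .
\end{split}
\end{equation}

(a) By Lemma~\ref{lem:stam}, $-\log|\m D|\le-\log|\m J|\le\cI(\m A)$.

(b) Choose $\m C$ with $\m C\m L=[\Lam^{1/2}\ \ \m 0]$, so that
$\m C\m M\m C^\dagger=\Lam$. Introduce the extra observation
$\tilde{\m Y}(i)=\m C\m X(i)+\tilde{\m Z}(i)$, with fresh noise. We claim that
the output of channel $\m B$ can be simulated from
$(\m Y^n,\tilde{\m Y}^n,W)$.

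By \eqref{eq:diag}, $\|\m B\m x\|^2\le\|\m A\m x\|^2+\|\m C\m x\|^2$ for
$\m x$ in the range of $\m L$. So some contraction $\m\Gamma$ maps
$(\m A\m x,\m C\m x)$ to $\m B\m x$ for all such $\m x$. The centered input
$\m X(i)-\E[\m X(i)|W]$ lies in this range. Indeed, if
$\m L^\dagger\m v=\m 0$, then $\m v^\dagger\m X(i)$ is determined by
$(\m Y^n,W)$. It is then determined by $W$ alone, because the Gaussian density
is positive and no observation rules out an input. To simulate channel $\m B$,
subtract from $(\m Y(i),\tilde{\m Y}(i))$ its mean given $W$ and apply
$\m\Gamma$. Then add $\m B\,\E[\m X(i)|W]$ and independent Gaussian noise of
covariance $\m I-\m\Gamma\m\Gamma^\dagger$. This proves the claim.

Data processing and the chain rule now give
\begin{align*}
n\cI(\m B)-n\cI(\m A)&\le I(\m X^n;\tilde{\m Y}^n|\m Y^n,W)\\
&\le n\log|\m I+\m C\m M\m C^\dagger|=n\log|\m I+\Lam| .
\end{align*}
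The second inequality is the Gaussian maximum entropy bound, together with the
concavity of $\log|\cdot|$. By \eqref{eq:values}, this is (b).

(c) For any vectors $\m v$ and $\m w$,
\[
\m v^\dagger\m X(i)+\m w^\dagger\m Z(i)
=(\m v-\m A^\dagger\m w)^\dagger\m X(i)+\m w^\dagger\m Y(i).
\]
The variance of this scalar given $W$ is at least its variance given
$(\m Y^n,W)$. Averaging over $i$ and using $\m M\succeq\m L_1\m L_1^\dagger$,
we get
\[
\m v^\dagger\m S\m v+\|\m w\|^2\ge\|\m L_1^\dagger(\m v-\m A^\dagger\m w)\|^2 .
\]
Put $\m x=\m D^{-1}\m L_1^\dagger\m v$ and take $\m w=-\m A\m L_1\m x$. Then
$\m L_1^\dagger(\m v-\m A^\dagger\m w)=\m D\m x+(\m I-\m D)\m x=\m x$. Hence
$\m v^\dagger\m S\m v\ge\|\m x\|^2-\|\m A\m L_1\m x\|^2
=\m x^\dagger\m D\m x=\m v^\dagger\Sig\m v$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:out}]
Take a sequence of codes with rates $(R_p,R_c)$ and vanishing error
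probability. For the code of length $n$, apply Lemma~\ref{lem:key} with
\[
W=m_p,\quad\m X^n=\m X_c^n,\quad\m A=\m H_{c,p},\quad\m B=\m H_{c,c}.
\]
Let $\m K$ be the covariance of $(\m X_p(i),\m X_c(i))$, averaged over $i$.
Since $\m X_p^n$ is a function of $W$, the law of total covariance and (c)
give $\m K\succeq\diag(\m 0,\m S)\succeq\diag(\m 0,\Sig)$. So
$\m Q=\m K-\diag(\m 0,\Sig)$ and $\Sig$ form an admissible pair.

By Fano's inequality and the maximum entropy bound, there are
$\epsilon_n\to0$ with
\begin{align*}
R_p-\epsilon_n&\le\tfrac1n\big[h(\m Y_p^n)-h(\m Y_p^n|m_p)\big]
\le g_{\m G}(\m K)-\cI(\m A),\\
R_c-\epsilon_n&\le\tfrac1n I(m_c;\m Y_c^n|m_p)=\cI(\m B).
\end{align*}
Now (a) gives $R_p\le r_p+\epsilon_n$, and (b) gives
$R_p+R_c\le r_p+r_c+2\epsilon_n$. The admissible pairs form a compact set on
which the rates are continuous. We may therefore let $n\to\infty$, and then
pass to limits of achievable rate pairs.
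\end{IEEEproof}

\section{Optimality of the Achievable Region}\label{sec:opt}
Let $F(p,q)$ be the maximum of $\mu r_p+r_c$ over pairs with powers at most
$p$ and $q$. Taking a closed convex hull does not change the maximum of a
linear function. So, for every $\mu>0$,
\begin{equation}\label{eq:F}
\begin{split}
\sigma_\mu(\Rin)&=F(P_p,P_c),\\
\sigma_\mu(\Ral)&=\max\{F(p,q):p,q\ge0\text{ satisfy \eqref{eq:sum}}\}.
\end{split}
\end{equation}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
1) For $(R_p,R_c)\in\Cm$, Theorem~\ref{thm:out} gives an admissible pair with
\[
\mu R_p+R_c=(\mu-1)R_p+(R_p+R_c)\le\mu r_p+r_c .
\]
Thus $\sigma_\mu(\Cm)\le\sigma_\mu(\Rin)$, and Theorem~\ref{thm:ach} gives
equality.

2) The proof of part 1 applies to all powers $p,q\ge0$. So $F(p,q)$ is the
weighted sum capacity at those powers. Time sharing between two codes averages
both their rates and their powers, so $F$ is concave. It is also
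nondecreasing. Hence it has a supporting plane at the interior
point\footnote{Formula \eqref{eq:minimax} also holds when a power is zero. If
$P_p=0$, then $\sigma_\mu(\Ral)\le F(\alpha P_c,P_c)$, which tends to
$F(0,P_c)$ as $\alpha\to0$ by compactness. If $P_c=0$, let $\alpha\to\infty$
instead.} $(P_p,P_c)$, with slopes $\lambda_1,\lambda_2\ge0$:
\begin{equation}\label{eq:plane}
F(p,q)\le F(P_p,P_c)+\lambda_1(p-P_p)+\lambda_2(q-P_c).
\end{equation}
Let $\delta(\alpha)=\sigma_\mu(\Ral)-F(P_p,P_c)\ge0$. We bound it using
\eqref{eq:F} and \eqref{eq:plane}.
\begin{itemize}
\item If $\lambda_1,\lambda_2>0$, then $\delta(\alpha^*)=0$ for
$\alpha^*=\lambda_2/\lambda_1$.
\item If $\lambda_2=0$, then $\delta(\alpha)\le\lambda_1\alpha P_c$.
\item If $\lambda_1=0$, then $\delta(\alpha)\le\lambda_2P_p/\alpha$.
\end{itemize}
In each case $\inf_\alpha\delta(\alpha)=0$, which is \eqref{eq:minimax}. If
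$\m H_{p,p}$ and $\m H_{c,c}$ are nonzero, then $F(p,0)$ and $F(0,q)$ are
unbounded, and \eqref{eq:plane} forces the first case.
\end{IEEEproof}

Part 2 used $\mu\ge1$ only to show that $F$ is concave. Suppose that both
regions are enlarged to allow time sharing between pairs that meet the power
constraints only on average. Then $F$ is replaced in \eqref{eq:F} by its
concave envelope, and the same argument proves \eqref{eq:minimax} for the
enlarged regions and every $\mu>0$.

\section{Numerical Example}\label{sec:ex}
For the regions as defined in \cite{SV}, the function $F$ can have a convex
corner when $\mu<1$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:false}]
Let the licensed receiver have two antennas and every other terminal one. Put
$b=2^\mu-1$ and $P_p=P_c=1$, and take
\[
\m H_{p,p}=\begin{bmatrix}1\\0\end{bmatrix},\quad
\m H_{c,p}=\begin{bmatrix}0\\1\end{bmatrix},\quad
\m H_{p,c}=0,\quad\m H_{c,c}=\sqrt b .
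\]
Then $\m G=\m I$. For a pair with powers at most $p$ and $q$, the matrix
$\Sig$ is a number $s\in[0,q]$. Hadamard's inequality gives
\[
\mu r_p+r_c\le\mu\log[(1+p)(1+q)]+\psi(s),
\]
where $\psi(s)=\log(1+bs)-\mu\log(1+s)$. Equality holds for
$\m Q=\diag(p,q-s)$. The derivative $\psi'(s)$ has the sign of
$b-\mu+(1-\mu)bs$, which increases with $s$. So $\psi$ is largest at an
endpoint of $[0,q]$, and
\[
F(p,q)=\mu\log[(1+p)(1+q)]+\max\{0,\psi(q)\}.
\]
We have $\psi(1)=0$. The slope $\gamma=\psi'(1)=1-2^{-\mu}-\mu/2$ is positive,
since it is strictly concave in $\mu$ and vanishes at $\mu=0$ and $\mu=1$.
Along the line $p=1-(1+\gamma/\mu)t$, $q=1+t$, it follows that
\[
F(p,q)=F(1,1)+\tfrac{\gamma}{2}|t|+O(t^2).
\]
Fix a small $\tau>0$. At both points $t=\pm\tau$, the value of $F$ is at least
$F(1,1)+\gamma\tau/4$. Their midpoint is $(1,1)$, so for each $\alpha$ at
least one of them satisfies \eqref{eq:sum}. By \eqref{eq:F}, the right side of
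\eqref{eq:minimax} exceeds the left side by at least $\gamma\tau/4$.
\end{IEEEproof}

For instance, at $\mu=1/2$ we have $\gamma\approx0.0429$ and $F(1,1)=\log2$.
At $t=\pm0.04$, the value of $F$ is larger by more than $6\times10^{-4}$.

\section{Conclusions}\label{sec:con}
Dirty paper coding maximizes $\mu R_p+R_c$ on every Gaussian MIMO cognitive
channel for every $\mu\ge1$. The converse rests on the covariance
\eqref{eq:sigma}, which is computed from the code and loses neither licensed
rate nor sum rate. The minimax formula \eqref{eq:minimax} follows by time
sharing, and $\mu\ge1$ is exactly the range of positive weights for which it
holds on all channels.

\end{document}
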